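\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nn}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\ds}{\,{\rm d}s}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Convex obstacles and the $p$-Laplacian]{Optimal positions of a convex obstacle for the $p$-Laplacian: the corner principle and the exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first Dirichlet eigenvalue of the $p$-Laplacian, $1<p<\infty$, on $\Om\setminus(a+P)$, where $\Om$ is a piecewise smooth convex planar domain and $P$ is a smooth convex obstacle translated inside $\Om$. No symmetry is assumed. We prove that every local minimizer is an extreme point of the set of admissible positions. In a polygon, a minimizing obstacle is therefore wedged between two sides. We also prove that the maximizer is unique and that there is no other critical position. The maximum can be degenerate: for two balls whose centers are at distance $|a|$, the eigenvalue drops by an amount of exact order $|a|^{(2p-1)/(2p-2)}$ if $p<\frac32$, and at least quadratically if $p>\frac32$. Finally, we construct a non-convex domain in which no minimizing disk touches the boundary.
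\end{abstract}
\maketitle

\section{Introduction and statements of the main results}
Let $D\subset\R^N$ be a bounded open set and $1<p<\infty$. The smallest eigenvalue of
\begin{equation}\tag{E}\label{E}
-\Delta_pu=\la|u|^{p-2}u\ \text{ in }D,\qquad u=0\ \text{ on }\pa D,
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, is
\[
\la_1(D)=\min\bigg\{\frac{\int_D|\nabla u|^p}{\int_D|u|^p}:\ u\in W^{1,p}_0(D)\setminus\{0\}\bigg\}.
\]
We call a nonnegative minimizer, extended by zero, a \emph{ground state}. If $D$ is connected, the ground state is positive in $D$ and unique up to a factor \cite{Lind}. We ask where an obstacle of given shape should be placed in a given domain in order to make $\la_1$ extremal.

For $p=2$, Hersch \cite{Hersch} showed that a disk removed from a disk gives the largest eigenvalue in the concentric position. Harrell, Kr\"oger and Kurata \cite{HKK} and Kesavan \cite{Kes} proved, in every dimension, that $\la_1$ decreases as the inner ball moves outwards. For general $p$ this is due to Chorwadwala and Mahadevan \cite{CM}, and the strict decrease to Anoop, Bobkov and Sasi \cite{ABS}. Rotations of obstacles with dihedral symmetry were considered in \cite{EK,CR} and, for the $p$-Laplacian, by Chorwadwala and Ghosh \cite{CG}. The strict inequalities in \cite{CG}, like the planar ones obtained by polarization in \cite{AA}, are stated for $p>\frac32$, because they depend on a strong comparison principle.

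These monotonicity results rely on reflections. For example, it is shown in \cite{HKK} that a minimizing ball touches the boundary of a convex domain which has a hyperplane of symmetry. For a general domain, Henrot \cite[Section 3.5]{Henrot} asked for a proof that the minimizing ball touches the boundary, asked where it does so, and asked for the maximizing position. Estimates for the location of maximizers can be found in \cite{GM,Dias}. For Neumann Schr\"odinger operators, Baker, Loss and Stolz \cite{BLS} showed that, apart from a trivial case, a movable potential goes to the boundary of a smooth strictly convex domain, and that a reflection symmetric one goes to a corner of a cube.

In this article we treat convex planar domains for all $p$, under the following assumptions.
\begin{description}
\item[A0] $\Om\subset\R^2$ is bounded, open and convex, and $\pa\Om$ is a finite union of $C^2$ arcs.
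\item[A1] $P\subset\R^2$ is compact and convex, with nonempty interior and $C^2$ boundary.
\item[A2] The open convex set $A=\{a\in\R^2: a+P\subset\Om\}$ is not empty.
\end{description}
The admissible positions form the set $\overline A$, and $a\in\pa A$ means that the obstacle touches $\pa\Om$. We put
\[
\la(a)=\la_1\big(\Om\setminus(a+P)\big),\qquad a\in\overline A .
\]

\begin{definition}
An \emph{edge} is a maximal nondegenerate segment contained in $\pa A$. A \emph{corner position} is an extreme point of $\overline A$.
\end{definition}

Along an edge, the obstacle slides on a straight side of $\Om$. Our first result says where the minimizing obstacle goes.

\begin{theorem}[The corner principle]\label{T1}
Let $1<p<\infty$ and assume {\rm(A0)--(A2)}. Then every local minimizer of $\la$ on $\overline A$ is a corner position. In particular, if $\Om$ is a polygon, a minimizing obstacle touches at least two sides. Moreover, on each edge $\la$ has exactly one maximizer and decreases strictly away from it.
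\end{theorem}

\begin{theorem}[Uniqueness of the critical position]\label{T2}
Let $1<p<\infty$ and assume {\rm(A0)--(A2)}. Then $\la$ has exactly one maximizer $a^*$ on $\overline A$, and $\nabla\la(a)\ne0$ for every $a\in A\setminus\{a^*\}$.
\end{theorem}

One might try to obtain such statements by showing that the Hessian of $\la$ is negative at critical points. The next theorem shows that this is false for $p<\frac32$, already for two balls. Thus the exponent $\frac32$ marks an actual change in the behaviour of the eigenvalue.

\begin{theorem}[Flatness of the maximum]\label{T3}
Let $N\geq2$ and $0<r<R$, and let $\la(a)=\la_1(B_R(0)\setminus\overline{B_r(a)})$ in $\R^N$. There is $C>0$ such that the following holds for small $|a|$.
\begin{enumerate}[(i)]
\item If $p>\frac32$, then $\la(0)-\la(a)\ge C^{-1}|a|^2$.
\item If $1<p<\frac32$, then $C^{-1}|a|^{\gamma}\le\la(0)-\la(a)\le C|a|^{\gamma}$, where $\gamma=\frac{2p-1}{2p-2}>2$.
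\end{enumerate}
\end{theorem}

Without convexity of $\Om$, Henrot's first question has a negative answer.

\begin{theorem}\label{T4}
Let $p=2$. There is a smooth bounded domain $\Om\subset\R^2$ such that the minimum of $\la_1(\Om\setminus\overline{B})$ over the open unit disks $B\subset\Om$ is attained only by disks with $\overline B\subset\Om$.
\end{theorem}

The proofs of Theorems \ref{T1} and \ref{T2} use neither reflections nor second variations. We compare two configurations which have one boundary curve in common, and we dilate the other curve until the two eigenvalues agree. The difference of the ground states then has at most two nodal domains. Hence the difference of their Hadamard densities changes sign at most twice, and the optimality conditions force it to vanish on an arc. This is a Sturm--Hurwitz argument; Lin \cite{Lin} used a similar interplay between boundary sign changes and integral identities for the second eigenfunction. At this point we would like to use unique continuation, but the equation may degenerate on a set of critical points which surrounds the obstacle. We avoid crossing this set by dilating each boundary curve in turn and gluing the two resulting solutions.

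\subsection*{Application:} Uniqueness identifies the maximizer whenever there is a rotational symmetry. The two sets need not have any axis of symmetry, and their relative orientation is arbitrary.

\begin{corollary}
Let $1<p<\infty$ and assume {\rm(A0)--(A2)}. If $\Om$ and $P$ are invariant under the same nontrivial rotation about the origin, then $a=0$ is the only maximizer and the only critical point of $\la$.
\end{corollary}

Indeed, $A$ and $a^*$ are invariant under the rotation, so $a^*=0\in A$.

Section \ref{S2} collects the tools and the optimality conditions. Section \ref{S3} contains the comparison argument and the proofs of the four theorems.

\section{Preliminaries}\label{S2}
We assume, as we may, that $0$ is an interior point of $\Om$ and of $P$. For a convex set $L$, we write $h_L(\theta)=\sup_{x\in L}x\cdot\theta$ for its support function and $\nu$ for its outer unit normal. Homotheties have positive ratio. We put $V(u)=|\nabla u|^{p-2}\nabla u$ and $p'=p/(p-1)$.

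\subsection{Auxiliary results:}
\begin{proposition}\label{reg}
Let $c>0$, and let $u\ge0$, $u\not\equiv0$, be a bounded weak solution of $-\Delta_pu=cu^{p-1}$ in a bounded domain $W$.
\begin{enumerate}[(i)]
\item {\rm\cite{Lieb,Vaz}} $u$ is positive in $W$. It is locally $C^{1,\alpha}$, with uniform estimates, in $W$ and up to any $C^2$ part of $\pa W$ on which it vanishes. On such a part $\nabla u\neq0$.
\item {\rm\cite{CiM}} $V(u)\in W^{1,2}_{\rm loc}(W)$.
\item {\rm\cite{AH}} $\la_1(W)\ge c$.
\end{enumerate}
\end{proposition}
By classical elliptic theory, $u$ is real analytic on $W\cap\{\nabla u\ne0\}$.

\begin{proposition}[Morse--Sard theorem, \cite{BKK}]\label{sard}
If $W\subset\R^2$ is open and $u\in C^1(W)\cap W^{2,1}_{\rm loc}(W)$, then the critical values of $u$ form a null set.
\end{proposition}

\begin{proposition}[Unique continuation, \cite{Al}]\label{uc}
Let $d$ be a weak solution of $\dv(M\nabla d)+\zeta d=0$ in a disk, where the matrix $M$ is bounded, measurable and uniformly elliptic, and $\zeta\in L^m$ for some $m>1$. If $d$ vanishes on an open set, then $d\equiv0$.
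\end{proposition}

\subsection{Configurations:}
A \emph{configuration} is a pair $(O,K)$, where $O$ is homothetic to $\Om$, $K$ is homothetic to $P$, $K\subset\overline O$, and some translate of $K$ lies in $O$. Its \emph{level} is $\la_1(D)$, where $D=O\setminus K$. The \emph{contact set} and the set of \emph{contact normals} are
\[
\mathcal C=K\cap\pa O,\qquad \Nn=\{\theta\in S^1:h_K(\theta)=h_O(\theta)\}.
\]
A point $x\in\pa K$ lies in $\mathcal C$ if and only if $\nu(x)\in\Nn$. The set $\Nn$ is contained in an open half circle. The configuration is \emph{free} if $\mathcal C=\emptyset$.

The components of $D$ are called \emph{chambers}. Each chamber is the union of the convex caps $\{x\in O:x\cdot\theta>h_K(\theta)\}$, with $\theta$ running through one component of $S^1\setminus\Nn$. On each chamber a ground state $u$ is either zero or positive, and in the second case we call the chamber \emph{active}. A point of $\pa O\cup\pa K$ is \emph{regular} if it is neither in $\mathcal C$ nor an endpoint of one of the $C^2$ arcs of $\pa O$. We put $q=|\nabla u|^p$ at regular points and $q=0$ at the other points of $\pa O\cup\pa K$, and we define the \emph{force}
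\[
F=\int_{\pa K}q\,\nu\ds .
\]

\begin{lemma}\label{cont}
Ground states are Lipschitz, and the level depends continuously on the configuration. If $(O,K+a_k)$ are configurations with $a_k\to0$ and ground states $u_k$ of unit $L^p$-norm, then a subsequence converges to a ground state of $(O,K)$, with $q_k\to q$ in $L^1(\pa O)$ and $q_k(\cdot+a_k)\to q$ in $L^1(\pa K)$.
\end{lemma}
\begin{proof}
Along a convergent sequence of configurations, normalized ground states are uniformly bounded and $D$ satisfies a uniform exterior disk condition. For $x\in\pa D$ and small $\rho$, a radial barrier around an exterior disk of radius $\rho$ gives
\begin{equation}\label{bar}
u(z)\le C\Big(\rho^{-1}\sup_{B_{3\rho}(x)}u+\rho^{1/(p-1)}\Big)|z-x|\qquad\text{for }|z-x|\le\rho .
\end{equation}
With the interior estimates, this is a uniform Lipschitz bound. A uniform limit of the ground states vanishes outside the limit set $D$, so the level is lower semicontinuous. It is upper semicontinuous by the density of $C_c^\infty(D)$. Hence the limit is a ground state.

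At regular points $q_k\to q$ by Proposition \ref{reg}. If $x\in\mathcal C$, every point of $D\cap B_{3\rho}(x)$ is within $C\rho^2$ of $K$, so $u\le C\rho^2$ on $B_{3\rho}(x)$. Applying \eqref{bar} to $u_k$ and letting $k\to\infty$ and then $\rho\to0$, we see that $q_k\to0$ at contact points. Dominated convergence completes the proof.
\end{proof}

\subsection{Shape derivative formula:}\label{had}
Let $D$ be connected, with level $c$ and normalized ground state $u$, and set
\[
T=(|\nabla u|^p-cu^p)I-p\,V(u)\otimes\nabla u .
\]
Move $D$ by the flow of a smooth vector field $X$. After pulling back, $\la_1$ is the minimum of a $C^1$ family of quotients, and the minimizer is unique. Its derivative is therefore $\int_DT:DX$; cf. \cite{GS}. Fields with compact support in $D$ give $\dv T=0$. The tensor $T$ is bounded, and at regular points $Tn=-(p-1)qn$, where $n$ is the outer normal of $D$. If all but finitely many points of $\pa D$ are regular, the derivative thus equals $-(p-1)\int_{\pa D}q\,X\cdot n\ds$. Take first $X$ constant near $K$ and zero near $\pa\Om$, and then $X$ constant. We find that $\la\in C^1(A)$ and
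\begin{equation}\label{grad}
\nabla\la=(p-1)F,\qquad F=\int_{\pa\Om}q\,\nu\ds\qquad\text{on }A .
\end{equation}

Let $a$ be an interior point of an edge with direction $e$. Every contact point $x$ satisfies $x\pm\eps e\in\overline\Om$, so it is interior to a straight side parallel to $e$. Hence $\Nn=\{\theta_0\}$ with $\theta_0\perp e$, and $D$ is connected. Take $X=\chi e$, where $\chi=1$ near $K$ and $\chi$ vanishes near the part of $\pa\Om$ outside that side. This shows that $\la$ has the derivative $(p-1)F\cdot e$ along the edge. By the mean value theorem and Lemma \ref{cont}, we obtain:
\begin{equation}\label{one}
\text{if $a$ maximizes $\la$ on $[a,a+\eps e]\subset\pa A$, then $F\cdot e\le0$ for some ground state at $a$.}
\end{equation}

\subsection{Equilibria:}
A configuration with a ground state is an \emph{equilibrium} if there is a finite sum $\beta$ of nonnegative point masses on $\mathcal C$ such that
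\[
\int_{\pa K}q\,\nu\ds=\int_{\pa O}q\,\nu\ds=\int\nu\,{\rm d}\beta .
\]
By \eqref{grad}, critical points of $\la$ in $A$ give free equilibria.

\begin{lemma}\label{kkt}
A configuration which maximizes the level among the translates of $K$ in $\overline O$ is an equilibrium, for a suitable ground state.
\end{lemma}
\begin{proof}
Let $a_k$ maximize $\la_1(O\setminus(K+a))-|a|^2$ under the constraints $h_K(\theta)+a\cdot\theta\le h_O(\theta)-1/k$, $\theta\in S^1$. Then $a_k\to0$, and $(O,K+a_k)$ is free. By \eqref{grad} and the multiplier rule,
\[
(p-1)F_k-2a_k=b_k^1\theta_k^1+b_k^2\theta_k^2,
\]
where $b_k^i\ge0$, and $b_k^i=0$ unless the constraint with normal $\theta_k^i$ is active. Limits of active normals belong to $\Nn$, which lies in an open half circle. Hence the $b_k^i$ are bounded, and we pass to the limit by Lemma \ref{cont}.
\end{proof}

For $p>2$ even a point has positive capacity, so we need weaker obstacles. For $b\in\Om$ and $\sigma\in(0,\infty]$, let $u\geq 0$ be a minimizer for
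\[
\Lambda(b,\sigma)=\min\Big\{\int_\Om|\nabla\psi|^p+\sigma|\psi(b)|^p:\ \psi\in W^{1,p}_0(\Om),\ \|\psi\|_p=1\Big\}.
\]
We regard $(\Om,\{b\})$ as a free \emph{point configuration} of level $c=\Lambda(b,\sigma)$, with ground state $u$. Then $u$ is a positive solution of $-\Delta_pu=cu^{p-1}$ in $D=\Om\setminus\{b\}$ and a continuous subsolution in $\Om$. It is unique by the usual convexity in $u^p$. We speak of an equilibrium if $\int_{\pa\Om}q\nu\ds=0$. The configurations defined earlier will be called \emph{solid}.

For $s\ge1\ge t>0$, let $\mu(s,t)$ be the largest level of a translate of $tP$ in $s\overline\Om$. By Lemma \ref{cont}, $\mu$ is continuous.

\begin{lemma}\label{levels}
Let $\la_1(\Om)<c<\mu(1,1)$. Then $\mu(s,1)=c$ for some $s>1$. Moreover, there is an equilibrium $(\Om,K)$ of level $c$ in which $K$ is either a translate of $tP$ with $t<1$, or a point.
\end{lemma}
\begin{proof}
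The first claim holds since $\mu(s,1)\to0$ as $s\to\infty$. If $\mu(1,t)<c$ for some $t$, the second follows from continuity and Lemma \ref{kkt}. Otherwise, let $b_0$ be a limit point of maximizing positions as $t\to0$. Testing with functions in $C_c^\infty(\Om\setminus\{b_0\})$ gives $\la_1(\Om\setminus\{b_0\})\ge c$. Hence $p>2$ and $\Lambda(b_0,\infty)\ge c$.

The function $\Lambda$ is continuous on $\overline\Om\times[0,\infty]$. Lower semicontinuity follows from the compact embedding into $C(\overline\Om)$. For upper semicontinuity at $\sigma=\infty$, replace $\psi$ by $(|\psi|-\eps)_+$. Also $\Lambda=\la_1(\Om)$ if $\sigma=0$ or $b\in\pa\Om$. Thus, for some $\sigma$, the maximum of $\Lambda(\cdot,\sigma)$ equals $c$ and is attained in $\Om$. The computation of Section \ref{had} shows that the maximizer is an equilibrium.
\end{proof}

\subsection{The critical set of a ground state:}
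\begin{lemma}\label{crit}
Let $W$ be an active chamber of a solid configuration, and let $\mathcal R=W\cap\{\nabla u\ne0\}$. Then $|W\setminus\mathcal R|=0$. If $\mathcal R$ is not connected, the configuration is free and $\mathcal R$ has exactly two components $G^{\rm in}$ and $G^{\rm out}$. They contain one-sided neighbourhoods of the regular points of $\pa K$ and of $\pa O$ respectively, and $\overline{G^{\rm in}}\subset O$.
\end{lemma}
When $\mathcal R$ is not connected we call the configuration \emph{split}. The concentric annulus is an example.

\begin{proof}
The derivatives of $V(u)$ vanish almost everywhere on $\{V(u)=0\}$, whereas $\dv V(u)=-cu^{p-1}<0$. So $|W\setminus\mathcal R|=0$.

Next, $u\in W^{2,1}_{\rm loc}(W)$; cf. \cite{DS}. For $p\le2$ this is clear, because $\nabla u$ is a $C^1$ function of $V(u)$. For $p>2$, differentiate the equation in $x_i$ and test with $\chi^2(|u_{x_i}|-\eps)_+\operatorname{sgn}u_{x_i}$, where $\chi\in C^\infty_c(W)$. Letting $\eps\to0$ gives $\int_{\mathcal R}\chi^2|\nabla u|^{p-2}|D^2u|^2<\infty$. By the equation, $cu^{p-1}\le C|\nabla u|^{p-2}|D^2u|$ on $\mathcal R$, so $\int_{\mathcal R}\chi^2|D^2u|<\infty$. This suffices, since $\nabla u$ is continuous and vanishes on $W\setminus\mathcal R$.

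By Proposition \ref{sard}, almost every $t>0$ is a regular value, and we consider only such $t$. Let $W_t$ be the component of $\{u>t\}$ containing a fixed point of $W$. Then $W_t\uparrow W$ as $t\downarrow0$, and $\pa W_t$ consists of Jordan curves in $\mathcal R$. Call the outer one $\Gamma_t$. By the minimum principle, an inner curve must enclose $K$. So there is no inner curve if $\mathcal C\ne\emptyset$, and for small $t$ there is exactly one, $\Gamma_t'$, if $\mathcal C=\emptyset$.

A small one-sided neighbourhood of a regular point $x\in\pa W$ lies in $\mathcal R$. For all small $t$ it meets $\Gamma_t'$ if $\mathcal C=\emptyset$ and $x\in\pa K$, and it meets $\Gamma_t$ otherwise. Hence, for small $t$, all $\Gamma_t$ lie in one component $G^{\rm out}$ of $\mathcal R$, and all $\Gamma'_t$ lie in one component $G^{\rm in}$. If these differ, $G^{\rm in}$ is enclosed by $\Gamma_t$.

Any further component $G$ would meet $W_t$ but not $\pa W_t$ for small $t$. Then $G\Subset W$ and $V(u)=0$ on $\pa G$, so $V(u)1_G$ is a compactly supported $W^{1,2}$ field. This gives $0=\int_G\dv V(u)<0$, which is absurd.
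\end{proof}

\section{Main results}\label{S3}
\subsection{Comparison of two ground states}
We consider two distinct configurations $(O_j,K_j)$, $j=0,1$, with the same level $c$ and ground states $u_j$. We call them a \emph{pair} in each of the following cases.
\begin{description}
\item[Type I] $K_0=K_1=K$ is solid, and $O_1$ is homothetic to $O_0$ with ratio at least $1$. If the ratio exceeds $1$, we require that $\Nn_0$ has at most one element. We put $\Sigma=\pa K$.
\item[Type II] $O_0=O_1=O$, configuration $0$ is solid and free, and $K_1$ is either homothetic to $K_0$ with ratio at most $1$, or a point. We put $\Sigma=\pa O$.
\end{description}
In both cases
\begin{equation}\label{delta}
\delta(\theta):=(h_{O_1}-h_{K_1})(\theta)-(h_{O_0}-h_{K_0})(\theta)=\kappa\,h(\theta)+y\cdot\theta,
\end{equation}
where $\kappa\ge0$, $y\in\R^2$, $\delta\not\equiv0$, and $h>0$ is the support function of $\Om$ or of $P$.

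A pair has \emph{no common chamber}. For Type II this is clear, since $D_0$ is connected and $K_0\ne K_1$. For Type I, a common chamber would give $\delta=0$ on a component of $S^1\setminus\Nn_0$. If $\kappa=0$ then $\delta$ is linear, and if $\kappa>0$ that component is dense. Either way $\delta\equiv0$, a contradiction.

Set $E_0=D_0\setminus D_1$ and $E_1=D_1\setminus D_0$. \emph{These sets are connected.} Indeed, $\{\delta<0\}$ and $\{\delta>0\}$ are connected in $S^1$, because $\delta$ is sublinear and $\{\delta\le0\}$ is not a line. For Type I,
\[
O_1\setminus\overline{O_0}=\bigcup_{\delta(\theta)>0}\{x\in O_1:x\cdot\theta>h_{O_0}(\theta)\}.
\]
This is a connected union of convex sets, and it is dense in $E_1$. The set $E_0$ is treated in the same way. For Type II we use $\operatorname{int}K_j\setminus K_{1-j}$ instead, and the case of a point is obvious.

\begin{lemma}\label{two}
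For a pair, and for any normalization of $u_0$ and $u_1$, the sets $U_0=\{u_0>u_1\}$ and $U_1=\{u_1>u_0\}$ are connected. If both configurations are solid, then $u_j$ has exactly one active chamber, and this chamber contains $E_j\neq\emptyset$. At regular points of $\Sigma$,
\begin{equation}\label{pos}
q_1>0\ \text{ if }\delta(\nu)>0,\qquad q_0>0\ \text{ if }\delta(\nu)<0 .
\end{equation}
\end{lemma}
\begin{proof}
Assume first that both configurations are solid. If an active chamber $W$ of $D_j$ misses $E_j$, it lies in a chamber $W'$ of $D_{1-j}$. As $\la_1(W')\ge c$, the function $u_j1_W$ is a ground state of $W'$. Hence $W=W'$, which was excluded. This proves the second assertion, since $E_j$ is connected. If $\delta(\theta)>0$, the cap of $D_1$ in the direction $\theta$ meets $E_1$, so it lies in the active chamber. The same holds for $D_0$ if $\delta(\theta)<0$, and \eqref{pos} follows.

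Now $E_j\subset U_j$, so it remains to show that every component $U$ of $U_j$ meets $E_j$. Suppose not, and write $u=u_j$, $v=u_{1-j}$. Then $U\subset D_0\cap D_1$, and either $v=0$ or $v>0$ in $U$. In the second case we use the test functions of Lindqvist \cite{Lind}. Put $u_\eps=u+\eps$ and $v_\eps=v+\eps$, test the two equations with
\[
(u_\eps^p-v_\eps^p)\,u_\eps^{1-p}\,1_U\qquad\text{and}\qquad(u_\eps^p-v_\eps^p)\,v_\eps^{1-p}\,1_U,
\]
and subtract. The terms containing $c$ tend to $0$ as $\eps\to0$. By Picone's identity, the remaining integrand is nonnegative, and its limit vanishes only where $\nabla\log u=\nabla\log v$. By Fatou's lemma, $v/u$ is constant in $U$.

Thus, in both cases, $v=\tau u$ in $U$ with $\tau<1$. Since $u=v$ on $\pa U$, both functions vanish there. So $U$ is an active chamber of $D_j$ which misses $E_j$, a contradiction.

If $K_1=\{b\}$, then $u_j>0$ in $D_j$ and \eqref{pos} is clear. The argument above only needs $u$ to be a subsolution. It shows that every component of $U_0$ contains $b$, and that every component of $U_1$ meets $K_0\setminus\{b\}\subset U_1$.
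\end{proof}

At a point $x\in\Sigma$ with a unique normal, let $n$ be the unit normal pointing out of $K$ for Type I, and into $O$ for Type II. Let $\Sigma_j$ be the set of such $x$ for which $x+tn\in U_j$ for all small $t>0$. At regular points and at contact points we have $u_j(x+tn)=q_j(x)^{1/p}t+o(t)$. Moreover, if $x\in\mathcal C_{1-j}\setminus\mathcal C_j$, then $x+tn\in E_j$. Hence
\begin{equation}\label{acc}
\{q_j>q_{1-j}\}\cup(\mathcal C_{1-j}\setminus\mathcal C_j)\subset\Sigma_j .
\end{equation}

\begin{lemma}\label{ext}
Suppose that, for a pair, $q_0=q_1>0$ on an open arc of $\Sigma$. Then each solid configuration of the pair is split, and in particular free. The functions $u_0$ and $u_1$ agree on the component of $\mathcal R_0$ adjacent to $\Sigma$. If configuration $1$ is solid, this is also the component of $\mathcal R_1$ adjacent to $\Sigma$.
\end{lemma}
\begin{proof}
On the arc, $\nabla u_0=\nabla u_1\ne0$. On one side of it, $d=u_0-u_1$ solves $\dv(M\nabla d)+\zeta d=0$, where $M$ is bounded and uniformly elliptic and $|\zeta|\le C\operatorname{dist}(\cdot,\Sigma)^{p-2}$. Since $d$ and $\nabla d$ vanish on the arc, the zero extension of $d$ is a weak solution in a small disk. By Proposition \ref{uc}, $d=0$ there.

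Let configuration $j$ be solid, and let $G_j$ be the component of $\mathcal R_j$ adjacent to the arc. At a point of $G_j$ in the closure of the interior of $\{d=0\}$, both functions are positive with nonzero gradient, and hence analytic nearby. If $K_1$ is a point, we first remove it from $G_j$, which stays connected. It follows that $d=0$ on $G_j$, and that $G_0=G_1$ if both configurations are solid.

If $G_j=\mathcal R_j$, then $u_0=u_1$ on the closure of the active chamber of $D_j$. For two solid configurations this makes it a common chamber. If $K_1$ is a point, it gives $u_1=0$ on $\pa K_0$. Both are impossible, so configuration $j$ is split.
\end{proof}

\subsection{Rigidity of equilibria}
\begin{proposition}\label{rig1}
Consider a pair of equilibria with $\Nn_0\cap\Nn_1=\emptyset$. Assume that configuration $0$ is free or that $\kappa=0$. Then the conclusions of Lemma \ref{ext} hold after $u_1$ is multiplied by a positive constant.
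\end{proposition}
\begin{proof}
Choose a unit vector $e$ with $y=|y|e$. By \eqref{delta} and \eqref{pos}, on $\Sigma\cap\{\nu\cdot e>0\}$ we have $\beta_1=0$ and $q_1>0$ almost everywhere. By our assumption, on $\Sigma\cap\{\nu\cdot e<0\}$ we have $\beta_0=0$ and $q_0>0$ almost everywhere. The signed measures $m_j=q_j\ds-\beta_j$ on $\Sigma$ satisfy $\int\nu\,{\rm d}m_j=0$. Therefore
\[
\int|\nu\cdot e|\,{\rm d}m_1=2\int(\nu\cdot e)_+\,{\rm d}m_1>0,\qquad
\int|\nu\cdot e|\,{\rm d}m_0=2\int(\nu\cdot e)_-\,{\rm d}m_0>0 .
\]
For small $\eps>0$, the strictly convex norm $H(\xi)=|\xi\cdot e|+\eps|\xi|$ thus satisfies $\int H(\nu)\,{\rm d}m_j>0$ for $j=0,1$. We normalize $u_1$ so that these two integrals agree. Then $m=m_0-m_1$ annihilates $H(\nu)$ and both components of $\nu$.

Since $\mathcal C_0\cap\mathcal C_1=\emptyset$, \eqref{acc} shows that $m^+$ is carried by $\Sigma_0$ and $m^-$ by $\Sigma_1$. The sets $U_0$ and $U_1$ are open, disjoint and connected, and they lie on the same side of $\Sigma$. By the Jordan curve theorem, two points of $\Sigma_0$ cannot separate two points of $\Sigma_1$. So $\Sigma_0$ and $\Sigma_1$ lie in complementary closed arcs of $\Sigma$, one of which may be a point. As the Gauss map is monotone, $\nu(\Sigma_0)$ and $\nu(\Sigma_1)$ lie in complementary closed arcs $I_0$ and $I_1$ of $S^1$, with endpoints $\theta'$ and $\theta''$.

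The curve $\{H=1\}$ is strictly convex. Take the line through its points in the directions $\theta'$ and $\theta''$, or a supporting line if $\theta'=\theta''$. Its equation provides a function $\ell(\theta)=\ell_0H(\theta)+\ell_1\cdot\theta$ which is nonnegative on $I_0$, nonpositive on $I_1$, and zero only at $\theta'$ and $\theta''$. Then $\ell(\nu)\,m$ is a nonnegative measure of total mass zero. Hence $m=0$ on $\Sigma\setminus\nu^{-1}\{\theta',\theta''\}$.

This set contains an arc on which $q_1>0$ for Type I, and an arc on which $q_0>0$ for Type II. By continuity at regular points, $q_0=q_1>0$ on a smaller arc, and Lemma \ref{ext} applies.
\end{proof}

The second statement concerns sliding along a common supporting line. Only the tangential component of the force enters it. This is what allows us to apply it to minimizers.

\begin{proposition}\label{rig2}
Consider a pair of Type I with $\theta_0\in\Nn_0\cap\Nn_1$. Let $e\perp\theta_0$ be a unit vector, and let $\Sigma^\pm=\Sigma\cap\{\pm\nu\cdot e>0\}$. Assume that $\delta(\theta)>0$ whenever $\theta\cdot e>0$, and that $q_0>0$ on $\Sigma^-$. Then it is impossible that $F_1\cdot e\le0\le F_0\cdot e$.
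\end{proposition}
\begin{proof}
We claim that, for any normalization of $u_0$ and $u_1$, there cannot exist both a point $x_0\in\Sigma_0\cap\Sigma^+$ and a point $x_1\in\Sigma_1\cap\Sigma^-$.

Suppose there are such points. As $E_0\ne\emptyset$, there are $z_0\in O_0$ and $\theta\in S^1$ with $z_0\cdot\theta>h_{O_1}(\theta)$. Here $\delta(\theta)<0$, so $\theta\cdot e<0$. Join $x_0$ to $z_0$ inside $U_0$, and continue along the ray $z_0-te$, $t\ge0$, which misses $\overline{O_1}$. Likewise, choose $z_1\in O_1$ with $z_1\cdot e>h_{O_0}(e)$. Join $x_1$ to $z_1$ inside $U_1$, and continue along the ray $z_1+te$, which misses $\overline{O_0}$ and the first ray.

We obtain two disjoint curves in the simply connected domain $\{x\cdot\theta_0<h_K(\theta_0)\}\setminus K$. Along its boundary we meet, in this order, infinity in the direction $-e$, then $x_1$, then $x_0$, and then infinity in the direction $e$. So the curves must cross. This contradiction proves the claim.

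By \eqref{pos}, $q_1>0$ on $\Sigma^+$. Since the normalization is arbitrary, the claim and \eqref{acc} give
\[
\sup_{\Sigma^+}\frac{q_0}{q_1}\le\inf_{\Sigma^-}\frac{q_0}{q_1}.
\]
The direction $-\theta_0$ is not a contact normal of either configuration. Hence $q_0$ and $q_1$ are positive and continuous near $\nu^{-1}(-\theta_0)$, and both sides are positive and finite. We may therefore normalize $u_1$ so that $(q_1-q_0)\,\nu\cdot e\ge0$ on $\Sigma$.

If $F_1\cdot e\le0\le F_0\cdot e$, the integral of this function is nonpositive. Then $q_0=q_1>0$ on an arc of $\Sigma^+$. By Lemma \ref{ext} the configurations are free, which is false.
\end{proof}

\subsection{Optimal positions in convex domains}
\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the maximizer is unique.} Let $a_0\ne a_1$ be maximizers. The configurations $(\Om-a_j,P)$ form a pair of Type I with $\kappa=0$ and $y=a_0-a_1$. Put $e=y/|y|$.

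If they have a common contact normal, it is orthogonal to $e$ and $[a_0,a_1]\subset\pa A$. By \eqref{one}, we can choose ground states with $F_1\cdot e\le0\le F_0\cdot e$. In view of \eqref{pos}, this contradicts Proposition \ref{rig2}.

Otherwise, Lemma \ref{kkt} and Proposition \ref{rig1} show that the configurations $(\Om,a_j+P)$ are free and split, with $G_0^{\rm in}=G_1^{\rm in}+y$. They are then also a pair of equilibria of Type II, so $G^{\rm out}_0=G^{\rm out}_1$. By Lemma \ref{crit}, the bounded set $G_1^{\rm in}\cup(a_1+P)$ coincides with its translate by $y$, up to a null set. Comparing barycenters gives $y=0$, a contradiction.

This step also applies to $s\Om$ for every $s\ge1$.

\smallskip
\emph{Step 2: if the maximizing translate of $P$ in $s\Om$ is free, then $\mu(s,t)<\mu(s,1)$ for all $t<1$.} This requires a proof, since a smaller obstacle has more admissible positions. Put $c=\mu(s,1)$. Suppose that $\{t<1:\mu(s,t)\ge c\}$ is not empty, and let $t'$ be its supremum.

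If $t'=1$, take $t_k\uparrow1$ in this set, with maximizing positions $a_k$. By Step 1, the $a_k$ converge to the free maximizer, so $a_k+P\subset s\Om$ for large $k$. Strict domain monotonicity gives
\[
\la_1(s\Om\setminus(a_k+P))>\mu(s,t_k)\ge c,
\]
which is absurd.

If $t'<1$, then $\mu(s,t')=c$. The maximizers for the sizes $1$ and $t'$ form a pair of equilibria of Type II. By Proposition \ref{rig1}, the smaller obstacle is free. We can thus enlarge it, and obtain $\mu(s,t)\ge c$ for some $t\in(t',1)$. This contradicts the definition of $t'$.

\smallskip
\emph{Step 3: a critical point is the maximizer.} Let $a\in A$ be critical, and suppose that $c=\la(a)<\mu(1,1)$. Let $K_0=a+P$, with ground state $u_0$. Lemmas \ref{kkt} and \ref{levels} provide two more equilibria of level $c$:
\begin{itemize}
\item $(\Om,K_1)$ with ground state $u_1$, where $K_1$ is a smaller copy of $P$ or a point;
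\item $(O_2,K_0)$ with ground state $u_2$, where $O_2$ is a translate of $s\Om$, $s>1$, and $c=\mu(s,1)$.
\end{itemize}
Apply Proposition \ref{rig1} to each of them together with $(\Om,K_0)$. All three configurations are free, and $(\Om,K_0)$ is split, with components $G^{\rm in}$ and $G^{\rm out}$. After normalization, $u_1=u_0$ on $G^{\rm out}$ and $u_2=u_0$ on $G^{\rm in}$. The set $S=K_0\cup\overline{G^{\rm in}}$ is a compact neighbourhood of $K_0$ in $\Om$. By Lemma \ref{crit},
\[
u_2=u_0\ \text{ on }S,\qquad u_1=u_0\ \text{ on }\R^2\setminus S .
\]
In particular, $S\subset O_2$. Also $K_1\subset S$. For a solid $K_1$ this holds because $u_1>0$ on $\Om\setminus S$. If $K_1$ were a point outside $S$, then $u_1$ would solve \eqref{E} in all of $\Om$, although $c>\la_1(\Om)$.

Now glue the solutions by setting $w=u_1+u_2-u_0$. Then $w=u_1$ on $S$ and $w=u_2$ off $S$, and the same identities hold almost everywhere for the gradients. Write $\eta(v)=\Delta_pv+cv^{p-1}$, as a distribution on $\R^2$. We obtain
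\[
\eta(w)=\eta(u_1)+\eta(u_2)-\eta(u_0).
\]
The distribution $\eta(u_0)$ is supported on $\pa\Om\cup\pa K_0$. It equals $\eta(u_1)$ near $\pa\Om$ and $\eta(u_2)$ near $K_0$. Hence $\eta(w)$ is supported in $K_1\cup\pa O_2$, and $w$ is a positive solution of $-\Delta_pw=cw^{p-1}$ in $O_2\setminus K_1$.

Let $K'=K_1$ if $K_1$ is solid. Otherwise, let $K'\subset O_2$ be a small homothetic copy of $P$ containing $K_1$. By Proposition \ref{reg}-(iii), $\la_1(O_2\setminus K')\ge c=\mu(s,1)$. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\E$ be an edge with contact normal $\theta_0$, and let $a$ be an interior point of $\E$ at which the derivative of $\la$ along $\E$ vanishes. We claim that $a$ is the only maximizer of $\la$ on $\E$.

For $s\ge1$, let $\E_s$ be the set of positions of $P$ in $s\overline\Om$ which have $\theta_0$ as a contact normal. These sets are nondegenerate segments, and $\E_1=\E$. They vary continuously, being the sections of a closed convex set. The largest level on $\E_s$ is therefore continuous in $s$. It is at least $\la(a)$ for $s=1$, and it tends to $0$ as $s\to\infty$. So it equals $\la(a)$ for some $s\ge1$.

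If the claim is false, we obtain after translation a pair $(O_0,P)$, $(O_1,P)$ of Type I. Here $O_0=\Om-a$, and $(O_1,P)$ corresponds to a maximizer on $\E_s$. We have $\overline{O_1}=\overline{O_0}+Z$ and $\delta=h_Z$, where $Z=(s-1)\overline\Om+y$.

Since $\delta(\theta_0)=0$, the face of $Z$ with normal $\theta_0$ lies on the line $\theta_0^\perp$. This face is a nondegenerate segment if $s>1$, and the point $y\ne0$ if $s=1$. Choose $z\ne0$ in it and put $e=z/|z|$. Then $\delta(\theta)\ge z\cdot\theta>0$ whenever $\theta\cdot e>0$. Moreover, $P+z\subset\overline{O_1}$, so $P$ can slide in the direction $e$ within $\overline{O_1}$. By \eqref{one}, $F_1\cdot e\le0$ for some ground state. On the other hand, $F_0\cdot e=0$, and $q_0>0$ wherever $\nu\neq\theta_0$. This contradicts Proposition \ref{rig2} and proves the claim.

Thus the derivative of $\la$ along $\E$ can vanish only at a unique maximizer, which gives the assertion about edges. In particular, no interior point of an edge is a local minimizer. By Theorem \ref{T2}, neither is any point of $A$. The remaining points of $\overline A$ are its extreme points. If $\Om$ is a polygon, $\overline A$ is defined by one linear inequality for each side, and at an extreme point at least two of them are equalities.
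\end{proof}

\subsection{Nearly concentric balls}
\begin{proof}[Proof of Theorem \ref{T3}]
Let $c=\la(0)$, and let $u$ be the radial ground state. It increases up to a radius $r_0$ and then decreases. We normalize $u(r_0)=1$. By the radial equation, $|u'(\rho)|^{p-1}$ is comparable to $|\rho-r_0|$ near $r_0$. As in \cite{Hersch}, we cut $u$ along the boundary of $B=B_{r_0}(0)$. Let $v_1=u$ on $B_R\setminus B$ and $v_1=1$ on $B$. Let $v_2=u(\cdot-a)$ on $B+a$ and $v_2=1$ elsewhere. Then
\begin{equation}\label{v12}
-\Delta_pv_1=cv_1^{p-1}1_{\R^N\setminus B},\qquad-\Delta_pv_2=cv_2^{p-1}1_{B+a}\qquad\text{in }D=B_R\setminus\overline{B_r(a)} .
\end{equation}

\emph{Upper bounds for $\la(a)$.} Put $J(\psi)=\int_{B_R}(|\nabla\psi|^p-c|\psi|^p)$, $\psi_0=\min(v_1,v_2)\in W_0^{1,p}(D)$ and $\psi_1=\max(v_1,v_2)$. The sum $J(\psi_0)+J(\psi_1)=J(v_1)+J(v_2)$ does not depend on $a$, and for $a=0$ it equals $J(1)$. Since $J(\psi_1)\ge J(1)$, we get $J(\psi_0)\le0$.

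Let $\zeta=-\chi(|x|)\,a\cdot x/|a|$, where $\chi$ is a fixed cutoff supported near $r_0$ with $\chi(r_0)=1$. The function $\psi_1$ equals $1$ outside a set of measure $O(|a|)$, and on that set $|V(\psi_1)|+|1-\psi_1|=O(|a|)$. Hence \eqref{v12} gives
\[
\tfrac1pJ'(\psi_0)\zeta=c\int_{B+a}\zeta-c\int_B\zeta+O(|a|^2)\le-c_1|a|,\qquad c_1>0 .
\]
On the support of $\zeta$ we have $|\nabla\psi_0|^{p-1}\ge C^{-1}\big(\big||x|-r_0\big|-|a|\big)_+$. For $p<2$ and small $\eps>0$, Taylor's formula yields
\begin{align*}
J(\psi_0+\eps\zeta)&\le-c_1\eps|a|+C\eps^2\int_{\operatorname{supp}\zeta}(|\nabla\psi_0|+\eps)^{p-2}\\
&\le-c_1\eps|a|+C\eps^p|a|+C\eps^2\int_0^1\big(t^{1/(p-1)}+\eps\big)^{p-2}\,{\rm d}t .
\end{align*}
The last term is $O(\eps^2)$ if $p>\frac32$, and $O(\eps^{2p-1})$ if $p<\frac32$. For $p\ge2$ the whole remainder is $O(\eps^2)$. Take $\eps$ to be a small multiple of $|a|$ if $p>\frac32$, and of $|a|^{1/(2p-2)}$ if $p<\frac32$. This proves (i) and the first inequality in (ii).

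\emph{Lower bound for $\la(a)$.} For $\psi\ge0$ and any vector field $X$, Young's inequality gives
\begin{equation}\label{young}
|\nabla\psi|^p\ge X\cdot\nabla(\psi^p)-(p-1)|X|^{p'}\psi^p .
\end{equation}
By \eqref{v12}, the fields $X_j=V(v_j)/v_j^{p-1}$ satisfy
\[
-\dv(X_1+X_2)-(p-1)\big(|X_1|^{p'}+|X_2|^{p'}\big)=c+c\,(1_{B+a}-1_B).
\]
We remove the last term by a flow inside the layer $L=\{||x|-r_0|\le\omega\}$, where $\omega=|a|^{1/2}$. Choose $\xi\in C_c^\infty(B)$ with $0\le\xi\le1$, $\xi=1$ on $B\setminus L$ and $|\nabla\xi|\le C/\omega$, and set
\[
Y_i=\frac c{N-1}\sum_{k}\pa_k\big(\xi\,(a_ix_k-a_kx_i)\big)-c\,a_i\int_0^11_{B+ta}\,{\rm d}t .
\]
The first part is divergence free and equals $ca_i$ on $B\setminus L$. So $Y$ is supported in $L$, $|Y|\le C|a|/\omega=C\omega$, and $\dv Y=c(1_{B+a}-1_B)$.

Outside $L$ at most one of $X_1$ and $X_2$ is nonzero, and in $L$ both are $O(\omega)$. Thus $X=X_1+X_2+Y$ satisfies
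\[
-\dv X-(p-1)|X|^{p'}\ge c-C\omega^{p'}1_L .
\]
Integrating \eqref{young}, we get $\int|\nabla\psi|^p\ge c\int\psi^p-C\omega^{p'}\int_L\psi^p$ for $0\le\psi\in C_c^\infty(D)$, and by density for the ground state of $D$. Normalized ground states are uniformly bounded. Hence
\[
\la(a)\ge c-C\omega^{p'+1}=c-C|a|^\gamma .\qedhere
\]
\end{proof}

\subsection{A non-convex domain}
\begin{proof}[Proof of Theorem \ref{T4}]
We confine the disk in a permeable cage. The function $f(a)=\la_1(B_2\setminus\overline{B_1(a)})$ is smooth and even near $0$, so $f(a)\ge f(0)-C_0|a|^2$. Let $u$ be the normalized radial ground state for $a=0$. Fix $k$ with $\pi k\,u'(1)^2>C_0$. For small $\omega>0$ put
\[
S=\{1+\omega<|x|<1+2\omega\},\qquad Q=\frac k\omega1_S .
\]
For $|a|\le\omega$, let $g(a)$ be the first Dirichlet eigenvalue of $-\Delta+Q$ on $B_2\setminus\overline{B_1(a)}$, with normalized ground state $v_a$.

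Testing with the ground state for $f(a)$ gives $f(a)\le g(a)\le f(a)+O(\omega^2)$. Since $-\Delta v_a\le g(a)v_a$, we have $v_a\le C\operatorname{dist}(\cdot,B_1(a))$, so $Qv_a$ is uniformly bounded. By elliptic estimates, $v_a(\cdot+a)\to u$ in $C^1$ up to the unit circle as $\omega\to0$, uniformly for $|a|\le\omega$. Consequently
\[
\int Qv_a^2=\frac{k\,u'(1)^2}{\omega}\int_\omega^{2\omega}\!\!\int_{S^1}(\rho-a\cdot\theta)^2\,{\rm d}\theta\,{\rm d}\rho+o(\omega^2)=\int Qu^2+\pi k\,u'(1)^2|a|^2+o(\omega^2).
\]
Now $g(a)\ge f(a)+\int Qv_a^2$ and $g(0)\le f(0)+\int Qu^2$. We can therefore fix $\omega$ so that $g(a)>g(0)$ whenever $|a|=\omega$.

We use the homogenization theorem of Cioranescu and Murat \cite{CMu}. It provides finite unions $H_j$ of disjoint closed disks in $S$, arranged periodically and becoming dense in $S$, such that the Dirichlet integral on $W^{1,2}_0(B_2\setminus H_j)$ $\Gamma$-converges in $L^2$ to $\int(|\nabla\psi|^2+Q\psi^2)$. For smooth $\psi$, recovery sequences are obtained by multiplying $\psi$ by correctors. Put $\Om_j=B_2\setminus H_j$. Then
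\[
\limsup_j\la_1(\Om_j\setminus\overline{B_1(0)})\le g(0).
\]
Let $B_1(a_j)\subset\Om_j$ touch $\pa\Om_j$. Then $|a_j|\le1$, and the density of the holes forces $|a_j|\to\omega$. Along a subsequence $a_j\to a$, and
\[
\liminf_j\la_1(\Om_j\setminus\overline{B_1(a_j)})\ge g(a)>g(0).
\]
Hence $\Om=\Om_j$ has the required property for large $j$.
\end{proof}

\subsection*{Open Problem}
Theorems \ref{T1} and \ref{T2} rest on the Jordan curve theorem, and we have not proved them for $N\ge3$. In the plane, both would be consistent with convexity of all the sets $\{a\in\overline A:\la(a)\ge c\}$. We do not know whether these sets are convex.

\begin{thebibliography}{99}
\bibitem{Al} G. Alessandrini, Strong unique continuation for general elliptic equations in 2D, \emph{J. Math. Anal. Appl.} 386 (2012), 669--676.
\bibitem{AH} W. Allegretto and Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, \emph{Nonlinear Anal.} 32 (1998), 819--830.
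\bibitem{AA} T. V. Anoop and K. Ashok Kumar, Domain variations of the first eigenvalue via a strict Faber--Krahn type inequality, arXiv:2202.04033.
\bibitem{ABS} T. V. Anoop, V. Bobkov and S. Sasi, On the strict monotonicity of the first eigenvalue of the $p$-Laplacian on annuli, \emph{Trans. Amer. Math. Soc.} 370 (2018), 7181--7199.
\bibitem{BLS} J. Baker, M. Loss and G. Stolz, Minimizing the ground state energy of an electron in a randomly deformed lattice, arXiv:0707.3988.
\bibitem{BKK} J. Bourgain, M. V. Korobkov and J. Kristensen, On the Morse--Sard property and level sets of Sobolev and BV functions, \emph{Rev. Mat. Iberoam.} 29 (2013), 1--23.
\bibitem{CG} A. M. H. Chorwadwala and M. Ghosh, Optimal shapes for the first Dirichlet eigenvalue of the $p$-Laplacian and dihedral symmetry, arXiv:2108.04039.
\bibitem{CM} A. M. H. Chorwadwala and R. Mahadevan, An eigenvalue optimization problem for the $p$-Laplacian, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 145 (2015), 1145--1151.
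\bibitem{CR} A. M. H. Chorwadwala and S. Roy, How to place an obstacle having a dihedral symmetry centered at a given point inside a disk so as to optimize the fundamental Dirichlet eigenvalue, arXiv:1707.01368.
\bibitem{CiM} A. Cianchi and V. G. Maz'ya, Second-order two-sided estimates in nonlinear elliptic problems, \emph{Arch. Ration. Mech. Anal.} 229 (2018), 569--599.
\bibitem{CMu} D. Cioranescu and F. Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.
\bibitem{DS} L. Damascelli and B. Sciunzi, Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations, \emph{J. Differential Equations} 206 (2004), 483--515.
\bibitem{Dias} M. Dias, A note on the maximization of the first Dirichlet eigenvalue for perforated planar domains, arXiv:2407.01237.
\bibitem{EK} A. El Soufi and R. Kiwan, Extremal first Dirichlet eigenvalue of doubly connected plane domains and dihedral symmetry, arXiv:0705.1262.
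\bibitem{GS} J. Garc\'ia Meli\'an and J. Sabina de Lis, On the perturbation of eigenvalues for the $p$-Laplacian, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 332 (2001), 893--898.
\bibitem{GM} B. Georgiev and M. Mukherjee, On maximizing the fundamental frequency of the complement of an obstacle, \emph{C. R. Math.} 356 (2018), 406--411.
\bibitem{HKK} E. M. Harrell, P. Kr\"oger and K. Kurata, On the placement of an obstacle or a well so as to optimize the fundamental eigenvalue, \emph{SIAM J. Math. Anal.} 33 (2001), 240--259.
\bibitem{Henrot} A. Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic Operators}, Birkh\"auser, 2006.
\bibitem{Hersch} J. Hersch, The method of interior parallels applied to polygonal or multiply connected membranes, \emph{Pacific J. Math.} 13 (1963), 1229--1238.
\bibitem{Kes} S. Kesavan, On two functionals connected to the Laplacian in a class of doubly connected domains, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 133 (2003), 617--624.
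\bibitem{Lieb} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.
\bibitem{Lin} C.-S. Lin, On the second eigenfunctions of the Laplacian in $\R^2$, \emph{Comm. Math. Phys.} 111 (1987), 161--166.
\bibitem{Lind} P. Lindqvist, On the equation $\dv(|\nabla u|^{p-2}\nabla u)+\la|u|^{p-2}u=0$, \emph{Proc. Amer. Math. Soc.} 109 (1990), 157--164.
\bibitem{Vaz} J. L. V\'azquez, A strong maximum principle for some quasilinear elliptic equations, \emph{Appl. Math. Optim.} 12 (1984), 191--202.
\end{thebibliography}
\end{document}
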